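\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Eigenfunctions of Sklyanin's $B$-operator for the $SL(3,\C)$ spin magnet: reduction to a longer $SL(2,\C)$ chain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Changes of variables, power multipliers and Fourier transforms turn the $B$-operator of the $SL(3,\C)$ magnet with $N$ sites into that of an $SL(2,\C)$ magnet with $3N-2$ sites. This gives a short construction of its generalized eigenfunctions, and shows that they are nonzero tempered distributions.
\end{abstract}

{\small\tableofcontents}

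\section{Introduction}

In Sklyanin's method~\cite{SKL4,SKL5} the separated variables of a spin chain are the roots of an operator polynomial $B(u)$, so one first needs its eigenfunctions. For the $SL(2,\C)$ magnet they were found in~\cite{DKM,DM}, and their completeness was proved in~\cite{Man}. For higher rank and finite-dimensional representations the problem is treated in~\cite{GLS,MN,RV}.

The closest earlier work is by Derkachov and Valinevich~\cite{DV}, and it is the only treatment of this problem for the principal series of $SL(3,\C)$ known to us. They assemble $SL(3,\C)$ intertwining operators into $R$-operators and apply two pyramids of these to a particular eigenfunction. Their argument is algebraic and leaves the meaning of the integrals aside. This matters: for $N\ge2$ and generic roots, the relations they use force the resulting function to vanish (Section~\ref{comp}).

We prove their main statement with nonzero eigenfunctions, and without the $SL(3,\C)$ $R$-operators or their pyramids. The main tool is one identity, which replaces a flag and a point by a line and a flag in a product of two $L$-operators. It is a change of variables, and its repeated use leads to a single $SL(2,\C)$ chain. From~\cite{DV} we keep two ideas: the way to change the parameters of an $SL(2,\C)$ chain, and a final rotation of the auxiliary space.

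Section 2 fixes the notation and states the theorem. Section 3 shows that the transformations we use preserve nonzero eigenfunctions. Section 4 deals with the $SL(2,\C)$ magnet, and Section 5 with the $SL(3,\C)$ magnet.

\section{$SL(3,\C)$ magnet: the model and the spectral problem}

Every formula has an antiholomorphic copy, which we omit. A parameter $\alpha$ comes with a partner $\bar\alpha$ such that $\alpha-\bar\alpha\in\mathbb{Z}$, and $[z]^\alpha=z^\alpha\bar z^{\bar\alpha}$. On coordinates and momenta the bar means complex conjugation, and $e^{ipx}$ stands for $e^{i(px+\bar p\bar x)}$. A function has degree $n$ if $f(t\xi)=[t]^nf(\xi)$. The sign $\doteq$ means equality up to a nonzero scalar rational function of $u$.

A column $\xi\in\C^3$ defines a point of the projective plane, and a row $\eta$ defines a line. We use three kinds of sites, each with its own $v=u-\theta$:
\begin{align*}
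\text{point:}\quad X^i_j&=v\delta^i_j-\xi^i\partial_{\xi^j},
&\text{line:}\quad Y^i_j&=v\delta^i_j+\partial_{\eta_i}\eta_j,\\
\text{flag:}\quad L^i_j&=v\delta^i_j+\cE^i_j,
&\cE^i_j&=\eta_j\partial_{\eta_i}-\xi^i\partial_{\xi^j}.
\end{align*}
They act on functions of fixed degrees, and for a flag the functions live on the cone $\eta\xi=0$. In the chart $\xi^1=\eta_3=1$ all entries are differential operators with polynomial coefficients.

For a flag put $\xi=(1,x,y)^t$ and $\eta=(xz-y,-z,1)$. Take the degrees $\sigma_1-\sigma_2-1$ in $\xi$ and $\sigma_2-\sigma_3-1$ in $\eta$, and let $\theta=\sigma_2-1-\delta$. Then $L$ is the $L$-operator of~\cite{DV} for the principal series representation $\boldsymbol\sigma$ with inhomogeneity $\delta$. The monodromy matrix of the magnet is $T=L_N\cdots L_1$, with arbitrary parameters at each site.

For any product $T$ of sites of the three kinds, define the quantum minors
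$$
T^{ik}_{jl}(u)=T^i_j(u)T^k_l(u-1)-T^i_l(u)T^k_j(u-1).
$$
We need two standard facts~\cite[Ch.~1]{Mol}. The minors are antisymmetric in the upper indices, and
\begin{equation}\label{comatrix}
T(u+1)\,\bigl(T^{12}_{23}(u),\,-T^{12}_{13}(u),\,T^{12}_{12}(u)\bigr)^t=d(u+1)\,(0,0,1)^t,
\end{equation}
where the quantum determinant $d$ is a nonzero scalar polynomial. Sklyanin's operator is
\begin{equation}
B=b^1c_1+b^2c_2,\qquad b^a=T^a_3(u),\qquad c_a=T^{12}_{a3}(u+1).
\end{equation}
We regard $b$ as a column and $c$ as a row. For the magnet their leading terms are $u^{N-1}P$ and $u^{2N-1}P^\perp$, where $P=(E_{31},E_{32})^t$ consists of two global generators and $P^\perp=(P^2,-P^1)$.

\head{Theorem.} {\it Let $p\ne0$, $(p_1,p_2)\ne(0,0)$, and
\begin{equation}\label{q}
q_j=\tfrac{m_j}{2}+i\nu_j,\qquad \bar q_j=-\tfrac{m_j}{2}+i\nu_j,\qquad m_j\in\mathbb{Z},
\end{equation}
with arbitrary real $\nu_j$. There is a nonzero tempered distribution $\Psi$ on $\C^{3N}$ which satisfies
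\begin{equation}\label{main}
B(u)\Psi=ip\prod_{j=1}^{3N-3}(u-q_j)\,\Psi,\qquad E_{31}\Psi=-ip_1\Psi,\qquad E_{32}\Psi=-ip_2\Psi
\end{equation}
and the antiholomorphic equations.}

\medskip
The proof produces $\Psi$ from the convergent integral~\eqref{phi} by an explicit list of transformations. The condition $p\ne0$ only says that the eigenvalue is not identically zero.

\section{Elementary transformations of eigenfunctions}

Let $\cA$ be the algebra of holomorphic differential operators on $\C^K$ with polynomial coefficients. A {\it system} is a list $H_1,\dots,H_K\in\cA$, together with an antiholomorphic list. An {\it eigenfunction} is a tempered distribution with $H_j\Phi=\beta_j\Phi$ and $\bar H_j\Phi=\bar\beta_j\Phi$.

An {\it elementary transformation} is a Fourier transform in some of the variables, or a map
\begin{equation}\label{elem}
f\mapsto\prod_j[g_j]^{\gamma_j}\cdot(f\circ\phi),
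\end{equation}
with $\phi$ birational and $g_j$ rational. Two systems are {\it equivalent} if they are joined by a chain of systems, each conjugate to the next by an elementary transformation. We use the same word, and the sign $\simeq$, for matrices over $\cA$.

The map~\eqref{elem} is singular on a hypersurface, so we must explain how it acts on eigenfunctions. The following lemma is a weak form of the generic irreducibility theorem of Braverman, Etingof and Gaitsgory~\cite{BEG}.

\head{Lemma.} {\it For a system $H$ and a nonzero polynomial $Z$ on $\C^K$, there are a nonzero polynomial $\kappa(\beta)$ and $D,C_j\in\cA[\beta]$ such that}
\begin{equation}\label{kappa}
\kappa(\beta)=DZ+\sum_jC_j\,(H_j-\beta_j).
\end{equation}

\head{Proof.} Let $e$ be the class of $1$ in the quotient of $\cA[\beta]$ by the left ideal generated by $Z$ and the $H_j-\beta_j$. Let $\cA_l$ consist of the operators of total degree at most $l$ in coordinates and derivatives. Since $Ze=0$, we have $\dim_\C\cA_le=O(l^{2K-1})$.

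If there is no $\kappa$, then $e$ stays nonzero over the field $\C(\beta)$. Bernstein's inequality~\cite{Ber}, valid for any nonzero vector of an $\cA$-module over a field of characteristic zero, then gives $\varepsilon>0$ and at least $\varepsilon l^K$ elements of $\cA_le$ independent over $\C(\beta)$. Multiply them by all monomials in $\beta$ of degree at most $l$. We get at least $\varepsilon l^{2K}/K!$ elements independent over $\C$. Since $\beta_je=H_je$, they lie in $\cA_{hl}e$ for a constant $h$, a contradiction. $\Box$

\medskip
By a {\it family} we mean a holomorphic map $\nu\mapsto\Phi_\nu$, not identically zero, from a ball to the distributions that are continuous in some fixed Hilbert norm on the Schwartz space $\cS$.

\head{Proposition 1.} {\it Given two equivalent systems, there is a countable set of nonzero polynomials with the following property. Suppose that the first system has a family of eigenfunctions with holomorphic eigenvalues $\beta(\nu),\bar\beta(\nu)$, and that none of these polynomials vanishes identically on $\beta(\nu)$ or on $\bar\beta(\nu)$. Then the second system has a family with the same eigenvalues.}

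\head{Proof.} Fourier transforms cause no difficulty, so consider one map~\eqref{elem}. It is regular and invertible between some open sets $U'=\{Z'\ne0\}$ and $U=\{Z\ne0\}$. Our polynomials are those given by the Lemma for all powers of $Z',\bar Z'$ in the first system and of $Z,\bar Z$ in the second. We use two standard facts.
\begin{itemize}
\item The closure of $C_c^\infty(U)$ in $\cS$ is the intrinsic Schwartz space of the variety $U$~\cite{AG}. Hence~\eqref{elem} is a topological isomorphism between these spaces for $U'$ and $U$, and between their duals.
\item A distribution of order less than $k$ that vanishes on $U$ is annihilated by $Z^k$ and by $\bar Z^k$~\cite[Theorem 2.3.3]{Hor}.
\end{itemize}

If $\Phi_\nu$ vanished on $U'$ for all $\nu$, then~\eqref{kappa} for a power of $Z'$ would give $\kappa\Phi=0$. So the transform of $\Phi$ is not identically zero on $U$, and there it solves the second system. Extend it to a family $F$ on $\C^K$ by orthogonal projection in a suitable Hilbert norm.

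Choose $k$ so that $Z^k$ and $\bar Z^k$ annihilate all $(H_j-\beta_j)F$ and $(\bar H_j-\bar\beta_j)F$. Take $D,\bar D$ from the Lemma for $Z^k,\bar Z^k$, and put
$$
\Psi=DZ^k\,\bar D\bar Z^k\,F.
$$
The two sectors commute, so $\bar D\bar Z^kF$ satisfies the holomorphic equations everywhere. By~\eqref{kappa}, $\Psi=\kappa\,\bar D\bar Z^kF$, so $\Psi$ satisfies them too. By symmetry it satisfies the antiholomorphic equations. On $U$ we have $\Psi=\kappa\bar\kappa F\not\equiv0$. $\Box$

\medskip
Thus, up to a scalar factor, the new family is the formal transform of the old one, continued across the hypersurface.

\section{Eigenfunctions for the $SL(2,\C)$ magnet}

\subsection{Change of parameters}

On functions of $\chi\in\C^2$ of degree $u_2-u_1-1$, in the chart $\chi=(1,x)^t$, the $L$-operator is
\begin{equation}
\ell(u_1,u_2)=u_2-\chi\otimes\partial_\chi=
\mathrm{z}(x)\begin{pmatrix}u_1&-\partial_x\\0&u_2\end{pmatrix}\mathrm{z}(-x),
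\qquad \mathrm{z}(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}.
\end{equation}
Here $u_1-u$ and $u_2-u$ are constants. We write $\ell(u)$ when their values do not matter. A {\it chain} of length $M$ is a product $\Lambda=\ell_1\cdots\ell_M$, and its system consists of the $M$ coefficients of $\Lambda^1_2(u)$. With $r=x_1-x_2$, we have the known relations~\cite{DM3}
\begin{align}
\ell(u_1,u_2)\,[\partial]^{u_1-u_2}&=[\partial]^{u_1-u_2}\,\ell(u_2,u_1),\label{S1}\\
\ell_1(u_1,u_2)\ell_2(v_1,v_2)\,[r]^{v_2-u_1}&=[r]^{v_2-u_1}\,\ell_1(v_2,u_2)\ell_2(v_1,u_1),\label{S2}
\end{align}
where $[\partial]^\gamma$ is a Fourier multiplier. The first follows from $\partial^\gamma x=x\partial^\gamma+\gamma\partial^{\gamma-1}$. The second is read off from
\begin{equation}\label{two}
\ell_1\ell_2=\mathrm{z}(x_1)
\begin{pmatrix}v_1(u_1+\partial_1r)&-(u_1+\partial_1r)\partial_2-v_2\partial_1\\-u_2v_1r&u_2(v_2+r\partial_2)\end{pmatrix}\mathrm{z}(-x_2).
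\end{equation}
The next argument is taken from~\cite[Section 5.2]{DV}.

\head{Proposition 2.} {\it All chains of length $M$ have equivalent systems.}

\head{Proof.} Relations~\eqref{S1} and~\eqref{S2} generate all permutations of the $2M$ parameters. The second parameter of $\ell_1$ does not occur in the first row of $\Lambda$. So each parameter can be moved to that place and replaced by any other. $\Box$

\subsection{The integral representation}

We may now choose a convenient chain. Let every site be $\ell(u+s-1,u-s)$ with $\bar s=s$, and allow complex $\nu_j$ in~\eqref{q}, subject to
\begin{equation}\label{dom}
|\operatorname{Im}\nu_j|<\re s<\tfrac12 .
\end{equation}
The eigenfunctions of~\cite{DKM,DM} can be written as
\begin{gather}
\varphi_1=e^{ipx_1},\qquad \varphi_{M+1}=R_1(q_M)\cdots R_M(q_M)\,\varphi_M,\label{phi}\\
R_k(q)\Phi=\int d^2t\,[t]^{s+q-1}[1-t]^{s-q-1}\,\Phi\big|_{x_k\to tx_k+(1-t)x_{k+1}}.\nonumber
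\end{gather}
In the convex domain~\eqref{dom} the weight is integrable. Hence $\varphi_M$ is bounded, continuous, and holomorphic in $s$ and $\nu$. Its value at the origin is a product of complex beta integrals,
$$
R_k(q)1=\pi\,\frac{\Gamma(s+q)\,\Gamma(s-q)\,\Gamma(1-2s)}{\Gamma(1-s-\bar q)\,\Gamma(1-s+\bar q)\,\Gamma(2s)},
$$
so $\varphi_M\ne0$ for $s=\frac14$ and real $\nu$.

\head{Proposition 3.} {\it In the sense of distributions, $\Lambda^1_2(u)\varphi_M=-ip\prod_{j=1}^{M-1}(u-q_j)\,\varphi_M$.}

\head{Proof.} The case $M=1$ is clear. For the inductive step put $q=q_M$, $a=u+s-1$, $a'=u-s$ and $v=u-q$. The second column of $\ell_{M+1}(a,v)$ acts on $\varphi_M$ as $(0,v)^t$. So $\varphi_M$ has the required eigenvalue for the chain with this extra site. Since the second parameter of the first site is irrelevant, it suffices to show that $R_k(q)$ moves $v$ from site $k+1$ to site $k$.

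With $r=x_k-x_{k+1}$ we have $R_k(q)=[r]^{1-2s}\,I\,[r]^{s+q-1}$. Here $I$, the convolution with $[x_k]^{s-q-1}$, is a multiple of $[\partial_k]^{q-s}$. By~\eqref{S1} and~\eqref{S2}, the three factors formally change the parameters of the two sites as required:
$$
(a,a')(a,v)\to(v,a')(a,a)\to(a',v)(a,a)\to(a,v)(a,a').
$$
It remains to exclude boundary terms. Starting from a bounded function, the three steps give functions that are $O(|r|^{2\re(s+i\nu_M)-2})$, $O(|r|^{4\re s-2})$ and $O(1)$. These are locally integrable and holomorphic in the parameters. It is therefore enough to justify each step on some nonempty open subset of~\eqref{dom}.

For a multiplication, the new equation holds away from $r=0$. Test it on a function cut off to $|r|<\epsilon$. By~\eqref{two} the second-order part in $x_k,x_{k+1}$ is divisible by $r$, so the transposed operator makes this test function $O(\epsilon^{-1})$. For a solution that is $O(|r|^{-\alpha})$ with $\alpha<1$, the result is $O(\epsilon^{1-\alpha})\to0$. This covers the third step, and also the first when $\re(s+i\nu_M)>\frac12$.

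For the convolution, apply the transpose of $I$ to a test function. The result is $O(|x_k|^{2\re(s-i\nu_M)-2})$ at infinity, and we cut it off at $|x_k|\sim\varrho$. The operator has first order in $x_k$, with coefficients $O(|x_k|^2)$. So the cutoff contributes $O(\varrho^{4\re s-1})$, which tends to zero when $\re s<\frac14$. $\Box$

\section{Eigenfunctions for the $SL(3,\C)$ magnet}

\subsection{Local relations}

In each relation below the sites on the left have arbitrary parameters. We shall not need the values of the parameters on the right.

\head{Proposition 4.} {\it $LX\simeq YL'$, where $L'$ is a flag.}

\head{Proof.} Let $f(\xi,\eta;\xi')$ have degrees $n,m,n'$. Write
$$
L=v+A,\quad A=\cE+\gamma+n+1,\qquad X=v-\xi'\otimes\mu,\quad \mu=\partial_{\xi'},
$$
which defines $\gamma$. Introduce the line $\eta'=\xi\times\xi'/(\eta\xi')$ through the two points, so that $\xi=\eta\times\eta'$, and put
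\begin{equation}\label{J}
(Jf)(\eta;\xi',\eta')=[\eta\xi']^\gamma\,f(\eta\times\eta',\eta;\xi').
\end{equation}
In the charts this is an elementary transformation. The function $Jf$ has degree $m+n+\gamma$ in $\eta$ and $n'+\gamma$ in $\xi'$. On the new functions let
$$
Y=v+\rho\otimes\eta,\quad\rho=\partial_\eta,\qquad L'=v+A',\quad A'=\cE'+\gamma,
$$
where $\cE'$ belongs to the flag $(\xi',\eta')$. We identify the operators on the two sides by $J$, for all $m,n'$ at once.

The cross product is $GL(3)$-covariant up to a determinant. So $J$ shifts the total generators by $n$, that is, $\cE-\xi'\otimes\mu+n=(\rho\otimes\eta-1)+\cE'$, or
\begin{equation}\label{sum}
A-\xi'\otimes\mu=\rho\otimes\eta+A'.
\end{equation}
Thus the terms of $LX$ and $YL'$ linear in $v$ agree. Euler's relation gives, for operators applied to $f$,
$$
A'\xi'=-(n'+3)\,\xi'=-(\xi'\otimes\mu)\,\xi',\qquad
\eta A=(m+n+\gamma+1)\,\eta=\eta\,(\rho\otimes\eta).
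$$
Multiplying~\eqref{sum} by $\xi'$ on the right, or by $\eta$ on the left, we therefore get
$$
A\xi'=\rho\,(\eta\xi'),\qquad \eta A'=-(\eta\xi')\,\mu .
$$
Hence $-A\xi'\otimes\mu=\rho\otimes\eta A'$, and the constant terms agree as well. $\Box$

\head{Proposition 5.} {\it $Y\simeq X$.}

\head{Proof.} The Fourier substitution $\partial_{\eta_j}\to-i\xi^j$, $\eta_j\to-i\partial_{\xi^j}$, made for $j=1,2,3$, turns $Y$ of degree $m$ into $X$ of degree $-m-3$. Make it for $j=1,2$ only. The resulting matrix acts on functions homogeneous under $(\xi^1,\xi^2,\eta_3)\to(t\xi^1,t\xi^2,t^{-1}\eta_3)$. In the chart $\eta_3=1$ it is the Fourier transform of $Y$ in $\eta_1,\eta_2$. In the chart $\xi^1=1$ it is the Fourier transform of $X$ in $\xi^3$. The change of chart has the form~\eqref{elem}. $\Box$

\medskip
At either end of a product of sites one can split off an $SL(2,\C)$ site. Below, $b',c'$ are built from $T'$, and $\ell$ acts in a variable that does not occur in $T'$.

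\head{Proposition 6.} {\it Let $\Pi$ be any product of sites. After an elementary transformation,
\begin{itemize}
\item[\rm(a)] for $T=\Pi L$ and $T'=\Pi Y$ we have $b=b'$ and $c\doteq c'\ell$;
\item[\rm(b)] for $T=X_1X_2\Pi$ and $T'=L'\Pi$ we have $b=\ell b'$ and $c\doteq c'$.
\end{itemize}}

\head{Proof.} (a) Use $\eta$ and $\chi=(\xi^1,\xi^2)^t$ as coordinates on the cone. Then $L=Y-\xi\otimes(\partial_{\chi^1},\partial_{\chi^2},0)$, where $Y=v+\partial_\eta\otimes\eta$ for a suitable $v$. Since $Y\xi=v\xi$,
$$
L=Y\begin{pmatrix}v^{-1}\ell(u)&0\\ *&1\end{pmatrix},\qquad \ell(u)=v-\chi\otimes\partial_\chi .
$$
Hence $b=b'$. Compare~\eqref{comatrix} for $T$ and $T'$, and cancel $T'$, which is monic in $u$. This gives $\ell(u+2)(c_2,-c_1)^t\doteq(c'_2,-c'_1)^t$. On functions of degree $n$ we have $(\chi\otimes\partial_\chi)^2=(n+1)\chi\otimes\partial_\chi$. So $\ell(u+2)^{-1}\doteq v+1-n+\chi\otimes\partial_\chi$, which is the adjugate matrix of $\ell(u+1)$. Therefore $c\doteq c'\ell(u+1)$.

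(b) Take $m=0$ in Proposition 4. The first two rows of $L$ and of $Y$ contain no $\partial_{\eta_3}$, so the first two rows of that identity can be restricted to $\eta_3=0$. There the line $\eta$ is determined by the point $\xi$. Thus $f$ is a function of $\xi,\xi'$, and $L$ becomes an arbitrary point site $X_1$. The first two rows of $Y$ become $(\ell,0)$, with $\chi=(\eta_2,-\eta_1)^t$. The restriction of~\eqref{J} is still birational. So $T^a_j=\sum_{e=1,2}\ell^a_e\,T'^e_j$ for $a=1,2$, and $b=\ell b'$. By antisymmetry in the upper indices, the minors $T^{12}_{j3}(u)$ are multiplied by the scalar
$\ell^1_1(u)\ell^2_2(u-1)-\ell^1_2(u)\ell^2_1(u-1)=u_1u_2$. $\Box$

\subsection{Reduction to the $SL(2,\C)$ case}

Record only the kinds of the sites. We may now replace $LX$ by $YL$ and $Y$ by $X$ anywhere, a final $L$ by $Y$ by rule (a), and an initial $XX$ by $L$ by rule (b). For $N=1$ we need only $L\to Y$. For $N=2$ the sequence is
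$$
LL\xrightarrow{\rm(a)}LY\to LX\to YL\xrightarrow{\rm(a)}YY\to XX\xrightarrow{\rm(b)}L\xrightarrow{\rm(a)}Y .
$$

\head{Proposition 7.} {\it There is a chain $\Lambda$ of length $3N-2$ such that
$$
\bigl(E_{31},\,E_{32},\,B(u)\bigr)\simeq\bigl(-ik_1,\,-ik_2,\,-\Lambda^1_2(u)\bigr),
$$
where $k_1,k_2$ are the two remaining coordinates.}

\head{Proof.} Move the last flag to the right end, apply (a), and turn the lines into points. This replaces $L^iX^j$ by $L^{i-1}X^{j+1}$, so $N$ such rounds lead from $L^N$ to $X^N$. Rule (b) followed by one round replaces $X^j$ by $X^{j-1}$, and we do this $N-1$ times. We keep the last remaining site as a line $Y$.

At every stage $b=\lambda b'$ and $c\doteq c'\lambda'$, where $b',c'$ belong to the current word and $\lambda,\lambda'$ are chains in separate variables. In particular the coefficients of $b$ and $c$ stay in $\cA$. At the end $\lambda$ has length $N-1$ and $\lambda'$ has length $2N-1$.

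For a single line of degree $m$ we have $b'=(\partial_{\eta_1},\partial_{\eta_2})^t$, and this is the leading coefficient $P$ of $b$. Also $Y^{-1}\doteq v+m+1-\partial_\eta\otimes\eta$, so~\eqref{comatrix} gives $c'\doteq P^\perp$. Thus $c=h(u)P^\perp\lambda'$ with $h$ rational.

The highest-order part of $P^\perp\lambda'$ is nonzero and independent of $u$, and $c$ is polynomial in $u$. So $h$ has no poles, and the leading term of $c$ gives $h=1$. Therefore
\begin{equation}
B(u)=P^\perp\Lambda(u)\,P,\qquad \Lambda=\lambda'\lambda .
\end{equation}
A Fourier transform makes $P=-i(k_1,k_2)^t$, and then
$$
B=-(g^{-1}\Lambda g)^1_2,\qquad g=\begin{pmatrix}k_2^{-1}&k_1\\0&k_2\end{pmatrix}.
$$
The substitution $\chi\to g\chi$ at all sites removes $g$. This last step is the operator $\Omega$ of~\cite{DV}. $\Box$

\subsection{Proof of the theorem}

By Proposition 7, $B$ has degree $3N-3$. Its coefficients, together with $E_{31}$ and $E_{32}$, therefore form a system on $\C^{3N}$. By Propositions 2, 3 and 7, this system is equivalent to one with the eigenfunctions
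\begin{equation}
\delta^2(k_1-p_1)\,\delta^2(k_2-p_2)\,\varphi_{3N-2},\qquad s=\tfrac14 .
\end{equation}
They have the eigenvalues~\eqref{main} and form a family as $\nu$ varies near the prescribed real point.

The polynomial map from $(p_1,p_2,p,\nu)$ to the eigenvalues has dense image in $\C^{3N}$. So for almost all $(p_1,p_2,p)$ none of the countably many polynomials of Proposition 1 vanishes identically in $\nu$. For these momenta we obtain a family of solutions of~\eqref{main}.

The other momenta are reached by symmetry. For $g\in GL(2,\C)$, the action of $\operatorname{diag}(g,1)$ on all sites conjugates $T$ by this matrix. It sends $P\to gP$, $b\to gb$ and $c\to(\det g)\,cg^{-1}$, hence $B\to(\det g)B$. In the coordinates $x,\eta_1,\eta_2$ of a site it is fractional-linear in $x$ and linear in $\eta_1,\eta_2$.

The operators $P^a$ generate simultaneous translations of the $\eta_a$ and commute with $B$. Separating a plane wave with momenta $(p_1,p_2)$ thus leaves a system of $3N-2$ operators in $3N-2$ variables. As $SL(2,\C)$ is transitive on nonzero vectors, these systems are equivalent for all $(p_1,p_2)\ne0$. By Fubini's theorem one of them has a family for almost every $p$. By Proposition 1, so does each of them.

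Next, the lower triangular matrices $g$ that fix $(p_1,p_2)^t$ have arbitrary nonzero determinants. They act by affine changes of variables, which preserve tempered distributions. This gives a family for every $p\ne0$.

Finally, restrict the family to a complex line through the prescribed $\nu$ on which it does not vanish identically. Its first nonzero Taylor coefficient at that point is the required $\Psi$. $\Box$

\subsection{Comparison with the earlier formula}\label{comp}

This subsection is not used in the proof, and it follows the notation of the arXiv text of~\cite{DV}. The function proposed there is $\Psi=W(U,V)\Psi_0$, where $\Psi_0$ does not depend on $y_k,z_k$ for $k\ge2$. Each step in $W$ either intertwines the whole monodromy matrix or changes a parameter that occurs only in its third row. So $W$ intertwines all three minors $T^{12}_{jl}$. For the parameters $V$, Section 6.4 of~\cite{DV} gives
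$$
T^{12}_{jl}(u+1)\Psi_0=\prod_{k=2}^N(u-r_k)(u-s_k)\;(L_1)^{12}_{jl}(u+1)\,\Psi_0
$$
for $jl=13$ and $jl=23$, and the same computation applies to $jl=12$. Hence all three minors annihilate $\Psi$ at $u=r_k$, and~\eqref{comatrix} yields $d(r_k+2)\Psi=0$.

For $N\ge2$ and generic $r_k$ it follows that $\Psi=0$, under any interpretation of the integrals in which the intertwining relations hold. Indeed, the first factor of $W$ to act is a power of $\partial_{z_N}$, while $\Psi_0$ does not depend on $z_N$. The one-site formula of~\cite{DV} and its $SL(2,\C)$ construction are not affected by this argument.

\section{Conclusions}

The column $b$ and the row $c$ in Sklyanin's operator come from $SL(2,\C)$ chains of lengths $N-1$ and $2N-1$, and $B(u)$ joins them into one chain. The reduction of Proposition 7 does not depend on the roots $q_j$. All $3N-3$ of them enter in the same way, through the integral~\eqref{phi}.

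The following questions are not settled here:
\begin{itemize}
\item normalization, orthogonality and completeness of the eigenfunctions, which are also left open in~\cite{DV};
\item the existence of a similar reduction for $SL(n,\C)$ with $n>3$.
\end{itemize}

\end{document}
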